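\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\dual}[1]{#1^{\mathrm{c}}}
\DeclareMathOperator{\rk}{rank}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Spanning lines, Gysin maps and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Push-forward, Kempf--Laksov bundle, Grassmann bundle, duality theorem, Segre classes}
\subjclass[2020]{14C17, 14M15, 14N15, 05E05}

\begin{document}
\begin{abstract}
We give a short common proof of two theorems of Darondeau and Pragacz: the Gysin formula for Kempf--Laksov flag bundles and the strong duality theorem for Grassmann bundles. It rests on Cramer's rule and on the fact that $d$ general lines span a $d$-plane. The same argument yields the classes of Schubert bundles.
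\end{abstract}
\maketitle

\section{Introduction}

Many computations in enumerative geometry come down to pushing a characteristic class forward along a bundle of Grassmannians or of Schubert varieties. For a projective bundle the answer is the definition of the Segre classes, and for a fibre product of projective bundles it is a product of Segre classes. In this note we reduce Grassmann and Kempf--Laksov bundles to this last case in one step.

Let $X$ be a nonsingular variety over an algebraically closed field of any characteristic, let $E$ be a vector bundle of rank $n$ on $X$, and let $1\leq d\leq n$. We write $\pi\colon\G_d(E)\to X$ for the bundle of $d$-planes in $E$ and $U$ for its universal subbundle. When $E$ carries a full flag $E_\bullet$, the Schubert bundles in $\G_d(E)$ are resolved by the flag bundles $\vartheta_\mu\colon F_\mu(E_\bullet)\to X$ of Kempf and Laksov~\cite{KL}. The paper~\cite{DP2} of Darondeau and Pragacz has two main results: a closed formula for $(\vartheta_\mu)_*$, and a determinantal formula for $\pi_*(s_\alpha(U)s_\beta(U))$ valid in all degrees. They are Theorems~\ref{theo:gysin} and~\ref{theo:duality} below.

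In~\cite{DP2} the first theorem is proved by induction down a tower of projective bundles. At each level the Segre classes of a universal quotient are eliminated, which changes the class to be pushed forward at the next level. This is also the method of~\cite{KT}, \cite{DP1}, \cite{DP3} and, in other settings, of~\cite{NN}, \cite{Da}. The second theorem is proved in~\cite{DP2} by other means: identities between Littlewood--Richardson numbers, a bijection of tableaux, and the push-forward of a single Schur class, taken from~\cite{DP1}, where it rests on the tower and on a passage from full to partial flags. Related Gysin formulas have been obtained by equivariant localization~\cite{Tu} and by residues in splitting algebras~\cite{LT12}.

Our proof goes as follows. Enrich a plane, or a flag, by $d$ lines lying in it. General lines determine the plane or the flag, so the enriched space is birational to a product of projective bundles. The lines do not split $U$, but after multiplication by a Vandermonde determinant one may compute as if they did. These two remarks give one identity, Proposition~\ref{prop:main}, which depends on an auxiliary polynomial $g$. The Gysin formula is the case $g=1$, and the duality theorem is the case where $g$ is a monomial. There is no induction hypothesis to carry down a tower, and there are no tableaux or Littlewood--Richardson numbers. Besides the basic properties of Chern and Segre classes, the only result quoted in the two proofs is the Jacobi--Trudi identity, used once.

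The ingredients have a history. The comparison of a Grassmannian with a product of projective spaces through the Vandermonde determinant $\Delta$ is due to Ellingsrud--Str{\o}mme~\cite{ES} and Martin~\cite{Martin}, and the rational map sending $d$ lines to their span appears in this connection in~\cite[\S2]{BCK}. Martin's integration formula involves $\Delta^2$ and a factor $d!$, as does the recent formula of Larson and Stapledon~\cite[\S1]{LS} for Schur classes as push-forwards from a product of projective bundles. Our Lemma~\ref{lemm:cramer} is a geometric form of the action of symmetric polynomials on exterior powers studied by Laksov and Thorup~\cite{LT09}, in the case of the top power. What we have not found in the literature is the use of a resolution of the span map to prove the two theorems. It treats flags and planes together, and it needs no division by $d!$, so that torsion in the Chow groups is not lost.

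In Sect.~\ref{se:gysin} we prove the basic identity and the Gysin formula. In Sect.~\ref{se:duality} we deduce the duality theorem. In Sect.~\ref{se:schubert}, which is not needed for the main results, a third choice of $g$ gives the Schubert classes.

\medskip
We end this introduction with our conventions. Chow rings $A^\bullet$ have integer coefficients and are as in~\cite{Fulton}. Pullbacks are omitted, subbundles are locally direct summands, and $\PP(B)$ is the bundle of lines in $B$. The total Segre class is $s(B)=c(B)^{-1}$; we put $s_k(B)=0$ for $k<0$ and $s_{1/t}(B)=\sum_k s_k(B)t^{-k}$. The coefficient of a monomial $m$ in a Laurent polynomial $R$ is written $[m](R)$. Determinants have order $d$, with row index $i$ and column index $j$. For a partition $\alpha$ with at most $d$ parts,
\[
  \Delta=\prod_{i<j}(t_i-t_j)=\det\big(t_j^{\,d-i}\big),
  \qquad
  s_\alpha=\det\big(t_j^{\,\alpha_i+d-i}\big)\big/\Delta .
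\]
If $f$ is a symmetric polynomial in $d$ variables and $U$ has rank $d$, then $f(U)$ is the value of $f$ at the Chern roots of $U^\vee$. The Jacobi--Trudi identity~\cite[I.(3.4)]{Macdonald} then reads
\begin{equation}\label{eq:JT}
  s_\alpha(U)=\det\big(s_{\alpha_i-i+j}(U)\big).
\end{equation}

\section{Kempf--Laksov bundles and spanning lines}\label{se:gysin}

\subsection{Products of projective bundles}
Let $B_1,\dots,B_d$ be vector bundles of positive ranks $r_1,\dots,r_d$ on a nonsingular variety $X$. On the fibre product
\[
  p\colon\PP(B_1)\times_X\dots\times_X\PP(B_d)\to X
\]
we have tautological line bundles $L_j\subseteq B_j$. Put $h_j=-c_1(L_j)$ and $h=(h_1,\dots,h_d)$. Then
\[
  p_*\big(h_1^{a_1}\cdots h_d^{a_d}\big)=\prod_j s_{a_j-r_j+1}(B_j).
\]
For one factor this is the definition of the Segre classes. The factors can be pushed forward independently, because each is pulled back from $X$ and Segre classes commute with pullback~\cite[Prop.~3.1]{Fulton}. By linearity, for $g\in A^\bullet X[t_1,\dots,t_d]$ and for integers $a_{ij}\geq0$,
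\begin{align}
  p_*\,g(h)&=\Big[\prod_j t_j^{\,r_j-1}\Big]\Big(g\,\prod_j s_{1/t_j}(B_j)\Big),
  \label{eq:coeff}\\
  p_*\det\big(h_j^{a_{ij}}\big)&=\det\big(s_{a_{ij}-r_j+1}(B_j)\big).
  \label{eq:det}
\end{align}

\subsection{Lines in a bundle of rank \texorpdfstring{$d$}{d}}
In the next lemma the lines need not be independent at any point.

\begin{lemm}\label{lemm:cramer}
Let $L_1,\dots,L_d$ be line subbundles of a rank $d$ vector bundle $U$ on a nonsingular variety $Z$, and let $h_j=-c_1(L_j)$. For every symmetric polynomial $f$ with coefficients in $A^\bullet Z$,
\[
  f(U)\,\Delta(h)=f(h)\,\Delta(h).
\]
\end{lemm}

\begin{proof}
The bundle $U\otimes L_j^\vee$ has a nowhere vanishing section, so its top Chern class $\sum_{i=0}^d c_i(U)h_j^{d-i}$ is zero. The same holds with $U'=L_1\oplus\dots\oplus L_d$ in place of $U$. Subtracting, we get
\[
  \sum_{i=1}^d\big(c_i(U)-c_i(U')\big)\,h_j^{d-i}=0
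  \qquad(j=1,\dots,d).
\]
This linear system has determinant $\Delta(h)$. By Cramer's rule, $c_i(U)\equiv c_i(U')$ modulo the annihilator of $\Delta(h)$. As $f(U)$ is a polynomial in the $c_i(U)$, we get $f(U)\equiv f(U')=f(h)$ modulo the same ideal.
\end{proof}

\subsection{A birational map}

\begin{defi}[\cite{KL}]
Let $E_1\subsetneq\dots\subsetneq E_n=E$ be subbundles with $\rk E_i=i$, and let $\mu$ be a strict partition $n\geq\mu_1>\dots>\mu_d\geq1$. The \textsl{Kempf--Laksov flag bundle} $\vartheta_\mu\colon F_\mu(E_\bullet)\to X$ represents the functor of flags of subbundles $V_1\subsetneq\dots\subsetneq V_d$ of $E$ with
\[
  \rk V_j=j,\qquad V_{d+1-j}\subseteq E_{\mu_j}\qquad(j=1,\dots,d).
\]
\end{defi}

Let $0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_d=U$ be the universal flag, and put $\xi_j=-c_1(U_{d+1-j}/U_{d-j})$. When $V_1,V_2,\dots$ are chosen in turn, each choice is a point of a projective bundle. Hence $F_\mu(E_\bullet)$ is irreducible, nonsingular and proper over $X$. We make no other use of this tower.

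We now treat two cases together. In each we have a map $\theta\colon Y\to X$, bundles $S_1,\dots,S_d$ on $Y$ and bundles $B_1,\dots,B_d$ on $X$:
\[
\begin{array}{lllll}
  \text{(K)}\quad & Y=F_\mu(E_\bullet), & \theta=\vartheta_\mu, & S_j=U_{d+1-j}, & B_j=E_{\mu_j};\\[2pt]
  \text{(G)} & Y=\G_d(E), & \theta=\pi, & S_j=U, & B_j=E.
\end{array}
\]
Case (G) does not require a flag on $E$. In both cases $S_j$ is a subbundle of $U$ and of $B_j$. Keeping the lines and forgetting the point of $Y$ gives the map $\sigma$ in the commutative square
\[
\xymatrix{
  Z=\PP(S_1)\times_Y\dots\times_Y\PP(S_d)\ar[r]^-{\sigma}\ar[d]_{q}
  & P=\PP(B_1)\times_X\dots\times_X\PP(B_d)\ar[d]^{p}\\
  Y\ar[r]^-{\theta} & X.
}
\]
The varieties $Z$ and $P$ are irreducible, nonsingular and proper over $X$. The tautological lines of $P$ pull back to those of $Z$, so we write $L_j$ and $h_j$ on both.

\begin{lemm}\label{lemm:span}
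The map $\sigma$ is birational.
\end{lemm}

\begin{proof}
Let $W\subseteq P$ be the open set where the $d$ lines are independent. It is not empty: as $\rk B_j\geq d+1-j$, one can choose the lines from the last to the first, each outside the span of those already chosen. Over any $W$-scheme the sums $L_j\oplus\dots\oplus L_d$ are subbundles of $E$. Comparing ranks, we see that the only possible lift to $Z$ is given by
\[
  V_{d+1-j}=L_j\oplus\dots\oplus L_d\ \text{ in case (K)},
  \qquad
  V=L_1\oplus\dots\oplus L_d\ \text{ in case (G)}.
\]
This is indeed a lift, because $B_1\supseteq\dots\supseteq B_d$. So $\sigma$ is an isomorphism over $W$.
\end{proof}

\begin{prop}\label{prop:main}
Let $f,g\in A^\bullet X[t_1,\dots,t_d]$, with $f$ symmetric. In both cases,
\[
  \theta_*\Big(f(U)\cdot q_*\big(g(h)\Delta(h)\big)\Big)=p_*\big(f(h)g(h)\Delta(h)\big).
\]
\end{prop}

\begin{proof}
By the projection formula and Lemma~\ref{lemm:cramer}, the left hand side is $\theta_*q_*\big(f(h)g(h)\Delta(h)\big)$. Now $\theta_*q_*=p_*\sigma_*$, the class $f(h)g(h)\Delta(h)$ is pulled back from $P$, and $\sigma_*[Z]=[P]$ by Lemma~\ref{lemm:span}.
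\end{proof}

\subsection{The Gysin formula}

\begin{theo}[{\cite[Sect.~2]{DP2}}]\label{theo:gysin}
For every strict partition $n\geq\mu_1>\dots>\mu_d\geq1$ and every symmetric $f\in A^\bullet X[t_1,\dots,t_d]$,
\[
  (\vartheta_\mu)_*f(U)
  =\Big[\prod_{j=1}^d t_j^{\,\mu_j-1}\Big]
  \Big(f(t_1,\dots,t_d)\prod_{1\leq i<j\leq d}(t_i-t_j)\prod_{j=1}^d s_{1/t_j}(E_{\mu_j})\Big).
\]
If $f$ is not symmetric, the same formula computes $(\vartheta_\mu)_*f(\xi_1,\dots,\xi_d)$.
\end{theo}

\begin{proof}
We are in case (K). Since $\rk S_j=d+1-j$, formula~\eqref{eq:det} for $q$ gives a unitriangular determinant:
\[
  q_*\Delta(h)=\det\big(s_{j-i}(S_j)\big)=1 .
\]
Proposition~\ref{prop:main} with $g=1$ thus says that $(\vartheta_\mu)_*f(U)=p_*\big(f(h)\Delta(h)\big)$. By~\eqref{eq:coeff}, this is the stated formula.

For the last assertion, apply Lemma~\ref{lemm:cramer} to the lines $L_j,\dots,L_d$ in $S_j$. Their Vandermonde determinant divides $\Delta(h)$, so $\Delta(h)$ annihilates $\sum_{k\geq j}(\xi_k-h_k)$ for every $j$, and hence every $\xi_j-h_j$. Therefore $f(\xi)\Delta(h)=f(h)\Delta(h)$ for any $f$. This equality was the only use of symmetry in Proposition~\ref{prop:main}.
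\end{proof}

\section{Duality in Grassmann bundles}\label{se:duality}

For integer sequences $\gamma,\delta$ of length $d$, put
\[
  s_{\gamma/\delta}(E)=\det\big(s_{\gamma_i-\delta_j-i+j}(E)\big).
\]
Write $(\ell)^d=(\ell,\dots,\ell)$ and $\beta^{\leftarrow}=(\beta_d,\dots,\beta_1)$. The complement of a partition $\beta\subseteq(n-d)^d$ is $\dual\beta=(n-d)^d-\beta^{\leftarrow}$.

\begin{theo}[Strong duality theorem, {\cite[Sect.~3]{DP2}}]\label{theo:duality}
For all partitions $\alpha,\beta$ with at most $d$ parts and every $\ell\geq\beta_1$,
\[
  \pi_*\big(s_\alpha(U)s_\beta(U)\big)
  =s_{((\ell-n+d)^d+\alpha)/((\ell)^d-\beta^{\leftarrow})}(E).
\]
For $\beta\subseteq(n-d)^d$ this class is $s_{\alpha/\dual\beta}(E)$.
\end{theo}

\begin{proof}
We are in case (G). Take $g=\prod_j t_j^{\,b_j}$ with $b_j=\beta_{d+1-j}+j-1$, so that
\[
  g\,\Delta=\det\big(t_j^{\,b_j+d-i}\big),
  \qquad
  s_\alpha\,g\,\Delta=\det\big(t_j^{\,\alpha_i+b_j+d-i}\big).
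\]
Formula~\eqref{eq:det} for $q$ gives
\[
  q_*\big(g(h)\Delta(h)\big)=\det\big(s_{\beta_{d+1-j}-i+j}(U)\big)=s_\beta(U),
\]
since the reflection $(i,j)\mapsto(d+1-j,d+1-i)$ preserves determinants and turns this one into~\eqref{eq:JT}. Proposition~\ref{prop:main} with $f=s_\alpha$, followed by~\eqref{eq:det} for $p$, now gives
\[
  \pi_*\big(s_\alpha(U)s_\beta(U)\big)
  =\det\big(s_{\alpha_i+\beta_{d+1-j}-(n-d)-i+j}(E)\big).
\]
This is the stated determinant, in which $\ell$ cancels. For the last assertion take $\ell=n-d$.
\end{proof}

Two inputs of the proof in~\cite{DP2} come out here as special cases. For $\beta=0$ we get the push-forward of one Schur class (see~\cite{JLP}, \cite[Sect.~4]{DP1}). For $n=d$ we get the Jacobi--Naegelsbach determinant for a product of two Schur classes.

\begin{coro}\label{coro:duality}
Let $\beta\subseteq(n-d)^d$. Then $\pi_*(s_\alpha(U)s_\beta(U))$ is $1$ if $\alpha=\dual\beta$, and $0$ if $\alpha\not\supseteq\dual\beta$.
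\end{coro}

\begin{proof}
In the first case the matrix defining $s_{\alpha/\dual\beta}(E)$ is unitriangular. If $\alpha_k<\dual\beta_k$, its entries with $i\geq k\geq j$ vanish, and a zero block of size $(d+1-k)\times k$ forces the determinant to vanish.
\end{proof}

\section{Classes of Schubert bundles}\label{se:schubert}

Suppose again that $E$ has a full flag $E_\bullet$. For a partition $\lambda\subseteq(n-d)^d$ put $\nu_j=n+1-j-\lambda_{d+1-j}$. The \textsl{Schubert bundle} $\Omega_\lambda(E_\bullet)\subseteq\G_d(E)$ is defined by the conditions $\dim(V\cap E_{\nu_j})\geq d+1-j$. As in~\cite[Sect.~4]{DP2}, we identify its class by pairing it with Schur classes. For this we need two classical facts. First, the map $V_\bullet\mapsto V_d$ sends $F_\nu(E_\bullet)$ birationally onto $\Omega_\lambda(E_\bullet)$~\cite{KL}. Second, the classes $s_\beta(U)$ with $\beta\subseteq(n-d)^d$ form a basis of $A^\bullet\G_d(E)$ over $A^\bullet X$~\cite[Prop.~14.6.5]{Fulton}.

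The first expression below is the formula of Kempf--Laksov~\cite{KL}, and the second is that of~\cite[Sect.~4]{DP2}.

\begin{coro}
With $Q_i=E/E_{\nu_{d+1-i}}$, one has
\[
  [\Omega_\lambda(E_\bullet)]
  =\det\big(c_{\lambda_i-i+j}(Q_i-U)\big)
  =\sum_{\beta\subseteq\lambda}\det\big(c_{\lambda_i-\beta_j-i+j}(Q_i)\big)\,s_\beta(U).
\]
\end{coro}

\begin{proof}
In case (G), take
\[
  g=\prod_j R_j(t_j),
  \qquad
  R_j(t)=\sum_{k=0}^{n-\nu_j}c_k(E/E_{\nu_j})\,t^{\,n-\nu_j-k},
\]
and put $\omega=q_*\big(g(h)\Delta(h)\big)$. By the Whitney formula, $R_j(t)s_{1/t}(E)=t^{n-\nu_j}s_{1/t}(E_{\nu_j})$. So for symmetric $f$, Proposition~\ref{prop:main}, formula~\eqref{eq:coeff} and Theorem~\ref{theo:gysin} give
\begin{align*}
  \pi_*\big(f(U)\,\omega\big)
  &=\Big[\prod_j t_j^{\,\nu_j-1}\Big]\Big(f\,\Delta\prod_j s_{1/t_j}(E_{\nu_j})\Big)\\
  &=(\vartheta_\nu)_*f(U)
  =\pi_*\big(f(U)\,[\Omega_\lambda(E_\bullet)]\big).
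\end{align*}
By Corollary~\ref{coro:duality}, the pairing $(x,y)\mapsto\pi_*(xy)$ has a unitriangular matrix in the bases $(s_\alpha(U))$ and $(s_{\dual\beta}(U))$. Hence $[\Omega_\lambda(E_\bullet)]=\omega$.

We have $g\Delta=\det\big(t_j^{\,d-i}R_j(t_j)\big)$, so~\eqref{eq:det} and linearity in the columns give
\[
  \omega=\det\Big(\sum_k c_k(E/E_{\nu_j})\,s_{\lambda_{d+1-j}-i+j-k}(U)\Big).
\]
The reflection $(i,j)\mapsto(d+1-j,d+1-i)$ yields the first expression. For the second, write
\[
  c_{\lambda_i-i+j}(Q_i-U)=\sum_{m\geq0}c_{\lambda_i+d-i-m}(Q_i)\,s_{m-d+j}(U),
\]
and apply the Cauchy--Binet formula and~\eqref{eq:JT}, indexing the $d$-sets of values of $m$ as $\{\beta_k+d-k\}$. The terms with $\beta\not\subseteq\lambda$ vanish, by the zero block argument of Corollary~\ref{coro:duality}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK}
A.~Bertram, I.~Ciocan-Fontanine and B.~Kim,
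\emph{Two proofs of a conjecture of Hori and Vafa},
Duke Math. J. \textbf{126} (2005), 101--136.

\bibitem{Da}
L.~Darondeau,
\emph{Isotropic Kempf--Laksov flag bundles},
Enseign. Math. (2) \textbf{70} (2024), 533--546.

\bibitem{DP1}
L.~Darondeau and P.~Pragacz,
\emph{Universal Gysin formulas for flag bundles},
Internat. J. Math. (2017), article 1750077; arXiv:1510.07852.

\bibitem{DP2}
L.~Darondeau and P.~Pragacz,
\emph{Gysin maps, duality and Schubert classes},
arXiv:1602.01983.

\bibitem{DP3}
L.~Darondeau and P.~Pragacz,
\emph{Flag bundles, Segre polynomials and push-forwards},
arXiv:1802.09039.

\bibitem{ES}
G.~Ellingsrud and S.~A.~Str{\o}mme,
\emph{On the Chow ring of a geometric quotient},
Ann. of Math. (2) \textbf{130} (1989), 159--187.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{JLP}
T.~J\'ozefiak, A.~Lascoux and P.~Pragacz,
\emph{Classes of determinantal varieties associated with symmetric and skew-symmetric matrices},
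Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 662--673.

\bibitem{KT}
H.~Kaji and T.~Terasoma,
\emph{Degree formulae for Grassmann bundles, II},
arXiv:1508.01663.

\bibitem{KL}
G.~Kempf and D.~Laksov,
\emph{The determinantal formula of Schubert calculus},
Acta Math. \textbf{132} (1974), 153--162.

\bibitem{LT09}
D.~Laksov and A.~Thorup,
\emph{Schubert calculus on Grassmannians and exterior powers},
Indiana Univ. Math. J. \textbf{58} (2009), 283--300.

\bibitem{LT12}
D.~Laksov and A.~Thorup,
\emph{Splitting algebras and Schubert calculus},
Indiana Univ. Math. J. \textbf{61} (2012), 1253--1312.

\bibitem{LS}
M.~Larson and A.~Stapledon,
\emph{Positivity properties of Schur classes},
arXiv:2609.13025.

\bibitem{Macdonald}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Martin}
S.~Martin,
\emph{Symplectic quotients by a nonabelian group and by its maximal torus},
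arXiv:math/0001002.

\bibitem{NN}
M.~Nakagawa and H.~Naruse,
\emph{Darondeau--Pragacz formulas in complex cobordism},
arXiv:1910.03649.

\bibitem{Tu}
L.~W.~Tu,
\emph{Computing the Gysin map using fixed points},
arXiv:1507.00283.

\end{thebibliography}
\end{document}
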